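\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\TPE}{\textsc{Trivially Perfect Editing}}
\newcommand{\TPD}{\textsc{Trivially Perfect Deletion}}
\newcommand{\TPC}{\textsc{Trivially Perfect Completion}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{redrule}{Rule}

\title{A One-Rule Kernel for Trivially Perfect Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Drange and
  Pilipczuk that \TPE{} has a proper kernel with $O(k^7)$ vertices.  The
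  proof in fact gives $O(k^4)$ vertices.  The algorithm has a single
  reduction rule, stated in terms of four-vertex sets, and it does not
  search for a modulator, a module or a comb.  The same algorithm is a
  kernel for \TPD{} and for \TPC.
\end{abstract}

\section{Introduction}

An edge modification problem asks whether a graph can be brought into a
fixed class by changing at most $k$ adjacencies.  If the class has finitely
many forbidden induced subgraphs, then branching solves the problem in time
$c^k n^{O(1)}$, as Cai~\cite{Cai96} observed.  Polynomial kernels are harder
to obtain, because an edit may create a forbidden subgraph that was absent
from the input.  Starting with the work of Kratsch and
Wahlstr\"om~\cite{KW13}, such kernels have been ruled out for many classes,
unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.  One example is
the class of $C_4$-free graphs~\cite{GHPP13,CC15}.  The
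survey~\cite{CDFG23} gives a full account.

The situation is better for \emph{trivially perfect} graphs, in which both
$C_4$ and $P_4$ are forbidden.  Guo~\cite{Guo07} announced a cubic kernel
for the completion problem.  Nastos and Gao~\cite{NG13} proved that the
editing problem is $\mathsf{NP}$-hard and asked whether it has a polynomial
kernel.  Drange and Pilipczuk~\cite{DP18} found one with $O(k^7)$ vertices.
Their algorithm builds a vertex modulator, analyzes how it attaches to the
rest of the graph, and uses five rules.  Three of these shrink twin classes,
trivially perfect modules, and path-like structures called \emph{combs}.

Dumas, Perez, and Todinca~\cite{DPT23} dispensed with the modulator and
reached $O(k^3)$ vertices.  Theirs is the simplest earlier proof that we
know.  It also has five rules, it imports the module rule and its
implementation from~\cite{DP18}, and it needs a separate algorithm for
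finding combs.  Dumas and Perez~\cite{DP23} refined the treatment of modules
and combs and obtained $O(k^2)$ vertices, the best bound known to us.  For
completion alone there is a short proof of a quadratic
bound~\cite{BBCKP22}, which relies on edges being only added.

\paragraph{Our contribution.}
We prove the kernelization theorems of~\cite{DP18} with one rule, and with
$4$ in place of the exponent $7$.

\begin{theorem}\label{thm:editing}
  \TPE{} has a proper kernel with at most $256(k+1)^4$ vertices.
\end{theorem}

\begin{theorem}\label{thm:variants}
  \TPD{} and \TPC{} have proper kernels with at most $256(k+1)^4$ vertices.
\end{theorem}

These bounds are weaker than those of~\cite{DPT23,DP23}; the gain is in the
proof.  The rules of~\cite{DP18} for twins, modules and combs are all safe
for a similar reason.  A forbidden subgraph that enters such a structure can
be moved onto vertices that no edit touches.  We turn this reason into a
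definition, and call a vertex set \emph{redundant} if all such moves are
available.  The definition is arranged to be monotone, so the largest
redundant set is found by discarding offending vertices one at a time.
Thus there is one safeness proof, and no structure has to be recognized.
Twins, modules and combs appear only in the final count, as three examples
of redundant sets.

Several ingredients come from earlier work.  The idea of dropping the edits
that meet a region, and then moving an obstruction onto untouched vertices,
is taken from~\cite{DP18}.  So are combs, and the count of vertices by
leaves and twin classes.  Cutting the forest of an unknown solution at the
affected vertices and their common ancestors is the method of~\cite{DPT23}.
Keeping many disjoint substitutes is the usual sunflower argument.  A
related generic step, for edits confined to a known small set, appears in
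the work of Cygan et al.~\cite{CPPLW17}.  What we believe to be new is
Definition~\ref{def:redundant}, together with the observation that it can
replace all the rules and the algorithms for applying them.  The only result
we use without proof is that a maximum matching can be computed in
polynomial time~\cite{Edmonds65}.

\section{Preliminaries}

\subsection{Graphs and complexity}

\paragraph{Graphs.}
Graphs are finite and simple.  We write $N(v)$ and $N[v]$ for the open and
closed neighborhoods of $v$, taken in the input graph $G$ unless a subscript
says otherwise.  Two vertices are \emph{true twins} if their closed
neighborhoods are equal.  For a set $F$ of vertex pairs, $G\triangle F$ is
obtained from $G$ by reversing the adjacency of each pair in $F$, and $V(F)$
is the union of these pairs.  In a rooted tree, every vertex is its own
ancestor and its own descendant, and a \emph{leaf} is a vertex without
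children.  A rooted tree with $\ell$ leaves has fewer than $\ell$ vertices
with two or more children.

\paragraph{Parameterized complexity.}
A \emph{proper kernel} is a polynomial-time algorithm that turns an instance
$(G,k)$ into an equivalent instance $(G',k')$, where $k'\le k$ and the size
of $G'$ is bounded by a function of $k$.  A reduction rule is \emph{safe} if
it does not change the answer.

\subsection{Trivially perfect graphs}

\paragraph{Combinatorial properties.}
An \emph{obstruction} is a set of four vertices that induces a $P_4$ or a
$C_4$.  A graph is \emph{trivially perfect} if it has no obstruction.  Note
that neither $P_4$ nor $C_4$ has a pair of true twins.  The following fact
is classical, and we include its proof for completeness.

\begin{proposition}[Wolk~\cite{Wolk62}]\label{prop:forest}
  For every trivially perfect graph $H$ there is a rooted forest on $V(H)$
  such that two distinct vertices are adjacent in $H$ exactly when one is an
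  ancestor of the other.
\end{proposition}
\begin{proof}
  We use induction on $|V(H)|$, and may assume that $H$ is connected.  Let
  $u$ have maximum degree.  If $u$ is not adjacent to all other vertices,
  there is an induced path $u,v,w$.  Since $w\in N_H[v]\setminus N_H[u]$ and
  $|N_H[v]|\le|N_H[u]|$, there is a vertex $x\in N_H[u]\setminus N_H[v]$.
  Then $\{x,u,v,w\}$ is an obstruction.  So $u$ is adjacent to all other
  vertices, and we make it the parent of the roots of a forest for $H-u$.
\end{proof}

\paragraph{Computational problems.}
The main problem is the following.

\begin{center}
  \begin{tabular}{|ll|}
    \hline
    \multicolumn{2}{|l|}{\TPE}\\
    \textbf{Input:} & A graph $G$ and an integer $k\ge0$.\\
    \textbf{Parameter:} & $k$\\
    \textbf{Question:} & Is $G\triangle F$ trivially perfect for some set $F$ of at most $k$ vertex pairs?\\
    \hline
  \end{tabular}
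\end{center}

We call such a set $F$ a \emph{solution}.  In \TPD{} a solution must consist
of edges of $G$, and in \TPC{} of non-edges.

\section{A Kernel for \TPE}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:editing}.
Section~\ref{sec:rule} states the rule and proves it safe,
Section~\ref{sec:finding} shows how to apply it, and
Section~\ref{sec:size} bounds the size of a yes-instance to which it does
not apply.  Throughout, $(G,k)$ is the instance at hand and
\[
  t=2k+2 .
\]

\subsection{The reduction rule}\label{sec:rule}

\begin{definition}[Replaceable set]
  Let $W$ be a set of four vertices, and let $P\subseteq W$ have one or two
  elements.  A \emph{substitute} for $P$ in $W$ is a vertex set $P'$,
  disjoint from $W\setminus P$, such that some isomorphism from $G[W]$ to
  $G[(W\setminus P)\cup P']$ fixes every vertex of $W\setminus P$.  (We allow
  $P'=P$.)  We say that $P$ is \emph{replaceable in $W$} if it has $t$
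  pairwise disjoint substitutes in $W$.
\end{definition}

\begin{definition}[Redundant set]\label{def:redundant}
  Let $U\subseteq V(G)$.  A \emph{$U$-threat} is an obstruction of
  $G\triangle D$, where $D$ is any set of pairs with $V(D)\cap U=\emptyset$.
  A vertex $y\in U$ is \emph{covered by $U$} if, for every $U$-threat $W$
  containing $y$, there is a set $P$ that is replaceable in $W$ and
  satisfies $y\in P\subseteq U$.  The set $U$ is \emph{redundant} if it
  covers all its vertices.
\end{definition}

\begin{redrule}\label{rule:only}
  If a vertex $v$ belongs to a redundant set, replace $(G,k)$ by $(G-v,k)$.
\end{redrule}

\begin{lemma}\label{lem:safe}
  Rule~\ref{rule:only} is safe.
\end{lemma}
\begin{proof}
  A solution for $G$ restricts to a solution for $G-v$.  Conversely, let $F$
  be a solution for $G-v$, and let $U$ be a redundant set containing $v$.
  Let $F'$ consist of the pairs of $F$ that avoid $U$.  We show that $F'$ is
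  a solution for $G$.

  Put $X=V(F)\cup\{v\}$, so that $|X|<t$.  Suppose that $G\triangle F'$ has
  an obstruction, and choose one, $W$, with $|W\cap U\cap X|$ minimum.  If
  this intersection were empty, then $W$ would contain neither $v$ nor a
  pair of $F\setminus F'$.  It would then be an obstruction of
  $(G-v)\triangle F$, which is impossible.  So there is a vertex
  $y\in W\cap U\cap X$.

  As $W$ is a $U$-threat, some set $P$ with $y\in P\subseteq U$ is
  replaceable in $W$.  One of its $t$ disjoint substitutes, say $P'$, avoids
  $X$.  Let $W'=(W\setminus P)\cup P'$.  No pair of $F'$ meets $P$ or $P'$.
  Hence an isomorphism from $G[W]$ to $G[W']$ that fixes $W\setminus P$
  pointwise is still an isomorphism after the pairs of $F'$ are edited.  So
  $W'$ is an obstruction of $G\triangle F'$ with fewer vertices in
  $U\cap X$ than $W$, a contradiction.
\end{proof}

\subsection{Locating redundant sets}\label{sec:finding}

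\begin{lemma}\label{lem:find}
  A redundant set that contains all redundant sets can be computed in
  polynomial time.
\end{lemma}
\begin{proof}
  Start with $U'=V(G)$.  While $U'$ has a vertex that it does not cover,
  remove that vertex from $U'$.  The final set is redundant.

  Suppose that $U$ is redundant and that $U\subseteq U'$ at some moment.
  Every $U'$-threat is then a $U$-threat, and every subset of $U$ is a subset
  of $U'$.  So each vertex of $U$, being covered by $U$, is covered by $U'$,
  and is not the next to be removed.  Thus $U\subseteq U'$ holds throughout.

  To test coverage, inspect all four-vertex sets $W$.  Whether $W$ is a
  threat depends only on its six pairs.  To test whether $P$ is replaceable
  in $W$, list its $O(|V(G)|^2)$ substitutes.  If $|P|=1$, count them.  If
  $|P|=2$, regard them as the edges of a graph and compute a maximum
  matching.
\end{proof}

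\subsection{Bounding the size of a reduced instance}\label{sec:size}

Suppose now that $(G,k)$ is a yes-instance.  Fix a solution $F$, and let
$H=G\triangle F$ and $A=V(F)$.  Then $|A|\le2k$, and every vertex outside
$A$ has the same neighborhood in $G$ and in $H$.  These objects are used
only in the analysis.

We first give a sufficient condition for a set $U\subseteq V(G)\setminus A$
to be redundant.  The \emph{trace} of a vertex $y\in U$ is
$N(y)\setminus U$.  Two subsets $P,P'$ of $U$ are \emph{alike} if some
isomorphism from $G[P]$ to $G[P']$ preserves traces.  A subset of $U$ is
\emph{relevant} if it is a single vertex, a non-edge, or an edge whose ends
have different traces.

\begin{lemma}\label{lem:criterion}
  Let $U\subseteq V(G)\setminus A$.  If every relevant subset of $U$ is
  alike to $t$ pairwise disjoint subsets of $U$, then $U$ is redundant.
\end{lemma}
\begin{proof}
  Let $W$ be a $U$-threat that meets $U$, say an obstruction of
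  $G\triangle D$ with $V(D)\cap U=\emptyset$.  It suffices to show that
  $P=W\cap U$ is replaceable in $W$.

  If $|P|\ge3$, then every pair in $W$ meets $U$, and so belongs to neither
  $D$ nor $F$.  This would make $W$ an obstruction of $H$.  Hence $|P|\le2$.
  Moreover, $P$ is not an edge whose ends have equal traces, since these
  ends would be true twins in $(G\triangle D)[W]$.  So $P$ is relevant.  As
  $W\setminus P$ lies outside $U$, every set alike to $P$ is a substitute
  for $P$ in $W$.
\end{proof}

\begin{lemma}\label{lem:size}
  If $(G,k)$ is a yes-instance with no nonempty redundant set, then
  $|V(G)|\le16t^4$.
\end{lemma}
\begin{proof}
  Take a forest for $H$ from Proposition~\ref{prop:forest}, and turn it into
  a tree $T$ by adding a dummy root $\rho$.  Let $S$ be the set of all
  ancestors of vertices of $A\cup\{\rho\}$.  For $s\in S$, the \emph{tooth}
  $R_s$ is the set of vertices outside $S$ whose lowest ancestor in $S$ is
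  $s$.  The teeth avoid $A$ and are closed under taking descendants.

  Let $B$ consist of $A\cup\{\rho\}$ and of the vertices with at least two
  children in $S$.  The leaves of the tree $T[S]$ lie in $A\cup\{\rho\}$, a
  set of size less than $t$, so $|B|<2t$.  Each vertex of $S\setminus B$ has
  exactly one child in $S$.  Hence each component of $T[S\setminus B]$ is a
  descending path that ends at the parent of a vertex of $B$.  We call these
  paths \emph{shafts}; there are at most $|B|$ of them.

  We apply Lemma~\ref{lem:criterion} three times.

  \begin{claim}\label{cl:twins}
    No $t$ vertices outside $A$ are pairwise true twins.
  \end{claim}
  \begin{proof}
    Let $U$ consist of $t$ such vertices.  Its only relevant subsets are
    single vertices, and these are all alike.  So $U$ is redundant, a
    contradiction.\cqed
  \end{proof}

  \begin{claim}\label{cl:tooth}
    Every tooth contains fewer than $2t$ leaves of $T$.
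  \end{claim}
  \begin{proof}
    Let $U=R_s$ contain $2t$ leaves.  All vertices of $U$ have the same
    trace, namely the ancestors of $s$ other than $\rho$.  So the relevant
    subsets are the single vertices, which are all alike, and the non-edges,
    which are all alike.  The leaves provide $t$ disjoint sets of either
    kind.  So $U$ is redundant, a contradiction.\cqed
  \end{proof}

  \begin{claim}\label{cl:shaft}
    Every shaft has fewer than $2t$ vertices with a nonempty tooth.
  \end{claim}
  \begin{proof}
    Let $Q$ be a shaft with $2t$ such vertices.  Put
    $R=\bigcup_{s\in Q}R_s$ and $U=Q\cup R$; see Figure~\ref{fig:shaft}.
    Let $Y$ be the set of proper ancestors of the top vertex of $Q$, other
    than $\rho$.  Let $Z$ be the set of descendants of the vertex of $B$
    just below $Q$.  Every vertex of $R$ has trace $Y$, and every vertex of
    the clique $Q$ has trace $Y\cup Z$.  So there are only five kinds of
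    relevant subsets, and sets of the same kind are alike:
    \begin{center}
      \begin{tabular}{ll}
        a vertex of $Q$, & such as $\{q\}$;\\
        a vertex of $R$, & such as $\{r\}$;\\
        a non-edge inside $R$, & such as $\{r,r'\}$;\\
        an edge between $Q$ and $R$, & such as $\{q,r\}$;\\
        a non-edge between $Q$ and $R$, & such as $\{q',r\}$.
      \end{tabular}
    \end{center}
    In the examples, $q$ and $q'$ are any two vertices of $Q$ with nonempty
    teeth, $q$ lies above $q'$, and $r\in R_q$, $r'\in R_{q'}$.  Pairing up
    the $2t$ given vertices yields $t$ disjoint quadruples $\{q,q',r,r'\}$,
    each containing all five kinds.  So $U$ is redundant, a
    contradiction.\cqed
  \end{proof}

  It remains to count.  By Claim~\ref{cl:shaft}, the number of nonempty
  teeth is at most $|B|+|B|(2t-1)<4t^2$.  Every leaf of $T$ lies in
  $A\cup\{\rho\}$ or in a tooth.  By Claim~\ref{cl:tooth}, the number of
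  leaves is therefore at most $t+4t^2(2t-1)\le8t^3$.  Hence fewer than
  $16t^3$ vertices of $T$ have a number of children different from one.

  From each $x\in V(G)\setminus A$, walk down $T$ for as long as the current
  vertex has exactly one child, and let $x^*$ be the vertex where the walk
  stops.  Each step preserves the closed neighborhood in $H$, so
  $N[x]=N_H[x]=N_H[x^*]$.  By Claim~\ref{cl:twins}, at most $t-1$ vertices
  $x$ have the same $x^*$.  Thus
  \[
    |V(G)|\le 2k+16t^3(t-1)\le16t^4. \qedhere
  \]
\end{proof}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1.8pt}]
    \node[draw,rounded corners] (Y) at (-0.3,0) {$Y$};
    \node[draw,rounded corners] (Z) at (7.2,0) {$Z$};
    \foreach \x in {1.5,4.1,5.4}
      \draw (\x,0) -- (\x,-0.5) -- (\x-0.45,-1.35) -- (\x+0.45,-1.35) -- (\x,-0.5);
    \node[v,label=above:{$q$}] (a) at (1.5,0) {};
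    \node[v] (b) at (2.8,0) {};
    \node[v,label=above:{$q'$}] (c) at (4.1,0) {};
    \node[v] (d) at (5.4,0) {};
    \draw (Y) -- (a) -- (b) -- (c) -- (d) -- (Z);
    \node at (1.5,-1.1) {$r$};
    \node at (4.1,-1.07) {$r'$};
    \draw[dashed,rounded corners] (0.7,-1.6) rectangle (6.2,0.8);
    \node at (6.5,-1.35) {$U$};
  \end{tikzpicture}
  \caption{A shaft and its teeth in $T$, with the root to the left.  The set
    $U$ is a comb in the terminology of~\cite{DP18}.}
  \label{fig:shaft}
\end{figure}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:editing}]
  Compute the set given by Lemma~\ref{lem:find}.  If it is nonempty, delete
  one of its vertices and repeat.  This takes polynomial time, leaves $k$
  unchanged, and preserves the answer by Lemma~\ref{lem:safe}.  At the end
  there is no nonempty redundant set.  If at most $16t^4=256(k+1)^4$
  vertices remain, output the current instance.  Otherwise it is a
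  no-instance by Lemma~\ref{lem:size}, and we output $(C_4,0)$.
\end{proof}

\section{Kernels for \textsc{Trivially Perfect Completion/Deletion}}

The algorithm needs no change for the two one-sided problems.

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
  In both directions of Lemma~\ref{lem:safe}, the new solution is a subset
  of the old one.  So Rule~\ref{rule:only} is also safe when only deletions,
  or only additions, are allowed.  Lemma~\ref{lem:find} does not mention
  solutions.  A yes-instance of either problem is a yes-instance of \TPE, so
  Lemma~\ref{lem:size} applies to it.  Finally, $(C_4,0)$ is a no-instance
  of both problems.
\end{proof}

\section{Conclusion}

One vertex deletion rule gives kernels with $O(k^4)$ vertices for all three
edge modification problems for trivially perfect graphs.  The structure of
these graphs is needed only to bound the size of the output.  We made no
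attempt to optimize the running time.  We end with two questions.
\begin{itemize}
\item Lemmas~\ref{lem:safe} and~\ref{lem:find} hold for every class defined
  by forbidden induced subgraphs on four vertices.  For which other such
  classes does Rule~\ref{rule:only} give a polynomial kernel?
\item Our rule only discards edits, whereas the quadratic kernel
  of~\cite{DP23} also exchanges edits for others.  Can such exchanges be
  built into a single monotone definition that gives $O(k^2)$ vertices?
\end{itemize}

\end{document}
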